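\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{lem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\lcm}{l.c.m.}

\begin{document}

\title[The l.c.m.\ of a quadratic sequence: a short proof]
{A short proof of Cilleruelo's theorem on the least common multiple of a quadratic sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cilleruelo's estimate
$\log\lcm\{f(1),\dots,f(n)\}=n\log n+B_fn+o(n)$, valid for every
irreducible quadratic $f\in\Z[x]$. We also correct the value of $B_f$
for an exceptional family of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

One form of the prime number theorem says that
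$\log\lcm\{1,\dots,n\}\sim n$. For a polynomial $f\in\Z[x]$ one may ask
in the same way for the size of
$$L_n(f)=\lcm\{f(1),\dots,f(n)\}.$$
When $f$ is linear, $\log L_n(f)$ is still asymptotic to a multiple of
$n$ \cite{BKS}. Cilleruelo \cite{C} found a two-term asymptotic formula
for irreducible quadratic $f$, and our purpose is to give a simpler
proof of it.

Let $f(x)=ax^2+bx+c$ be irreducible over $\Q$. Changing the sign of $f$
if necessary, we take $a>0$. Let $D=b^2-4ac$, let $d$ be the
discriminant of $\Q(\sqrt D)$, and let $\chi=(d/\cdot)$ be the Kronecker
symbol, a primitive character of conductor $|d|$. We write $b/a=l/q$ in
lowest terms, so that $q=a/(a,b)$, and we write $s(m)$ for the number of
roots of $f$ modulo $m$. Throughout, $r$ runs over the integers
$1\le r\le q$ with $(r,q)=1$, and
$$
w_r=\begin{cases}1/\phi(q)&\text{if } d\nmid q,\\
(1+\chi(lr))/\phi(q)&\text{if } d\mid q.\end{cases}
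$$
In both cases $\sum_r w_r=1$.

\begin{thm}\label{main}
For every such $f$,
$$\log L_n(f)=n\log n+B_fn+o(n),$$
where, with $\gamma$ denoting Euler's constant,
\begin{align}\label{B}
B_f={}&\gamma-1-2\log 2-\sum_p\frac{\chi(p)\log p}{p-1}
+\sum_r w_r\log\Bigl(1+\frac rq\Bigr)\\
&+\log a+\sum_{p\mid 2aD}\log p\,\Bigl(\frac{1+\chi(p)}{p-1}
-\sum_{k\ge1}\frac{s(p^k)}{p^k}\Bigr).\notag
\end{align}
\end{thm}

When $d\nmid q$, for instance when $(a,b)=1$ or $a\mid b$, this is
exactly the constant of \cite{C}. The formula is stated there with
$w_r=1/\phi(q)$ for all $f$. The examples $9x^2\pm3x+1$ in
\S\ref{constant} show that a correction is needed when $d\mid q$.

The proof in \cite{C} compares $L_n(f)$ with $f(1)\cdots f(n)$ by
estimating separately the exponents of each prime in these two numbers.
It needs a Diophantine approximation argument for the primes
$p\ge n^{2/3}$ whose square divides a value. It also needs a four-case
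analysis of whether a prime divides some value, and equidistribution
estimates for three kinds of sums, two of them with test functions that
move with $p$. Ru\'e, \v Sarka and Zumalac\'arregui \cite{RSZ} follow
this scheme for $x^2+1$, where the case analysis is not needed, and
obtain the error term $O(n/(\log n)^\eta)$ for every $\eta<4/9$. Viglino
\cite{V} follows it in a conditional analogue over number fields. The
leading term $n\log n$ alone is much easier; see for example \cite{S}.

We keep two ideas from \cite{C}: the comparison with the product, which
goes back to Chebyshev, and the observation that the two roots modulo
$p$, divided by $p$, have a sum close to a fraction $r/q$ modulo $1$.
What we count is different. For each prime power $m$ we count the
indices $i$ at which $m$ divides $f(i)$ \emph{not for the first time}.
Squares of primes then need no special argument. Moreover, if $i$ is
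measured from the vertex of the parabola, a prime $p$ repeats at $i$
exactly when $i/p$ lies in one of two intervals that depend only on $p$
modulo $q$. The terms of $B_f$ that required the case analysis come from
integrating $dt/t$ over these intervals.

We quote the same results as \cite{C}, namely the prime number theorem
for arithmetic progressions and the following theorem. We apply the
latter once, to fixed intervals.

\begin{thm}[Duke, Friedlander and Iwaniec \cite{DFI}; T\'oth \cite{T}]\label{equi}
Let $f\in\Z[x]$ be an irreducible quadratic, and let $\cA$ be an
arithmetic progression containing infinitely many primes modulo which
$f$ has a root. As $x\to\infty$, the fractions $\nu/p$ with
$0\le\nu<p\le x$, $p\in\cA$ prime and $p\mid f(\nu)$ become uniformly
distributed in $[0,1)$.
\end{thm}

The whole proof of theorem \ref{main} is in \S\ref{proof}. In
\S\ref{remark} we observe that the case $\cA=\Z$ of theorem \ref{equi}
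already implies the general one.

\section{Proof of theorem \ref{main}}\label{proof}

\subsection{Preliminaries}
The letter $p$ denotes a prime, $m$ denotes a prime power, and $\Lambda$
is the von Mangoldt function. Implied constants depend only on $f$. We
use the following standard forms of the prime number theorem for
progressions (see \cite{MV}):
\begin{itemize}
\item $\sum_{p\le x}\psi(p)\log p$ is $x+o(x)$ if the Dirichlet
character $\psi$ is principal, and $o(x)$ otherwise;
\item $\sum_{p\le x}\frac{\log p}{p-1}=\log x-\gamma+o(1)$, and
$\sum_p\frac{\chi(p)\log p}{p-1}$ converges.
\end{itemize}
By Hensel's lemma,
\begin{equation}\label{hensel}
s(p^k)=1+\chi(p)\qquad(p\nmid 2aD,\ k\ge1).
\end{equation}

Put $\beta=b/(2a)=l/(2q)$ and
$$Z_m=\Bigl\{\frac{i+\beta}m:\ i\in\Z,\ m\mid f(i)\Bigr\}.$$
This set has period $1$, with $s(m)$ points in each period. Let $R_m$
consist of the positive points of $Z_m$ other than the smallest one.
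These points mark the repetitions of $m$.

We replace the indices $1\le i\le n$ by those with $0<i+\beta\le n$.
This adds or removes $O(1)$ values, each nonzero and of size $O(n^2)$,
so the logarithms of the product and of the least common multiple of the
$|f(i)|$ change by $O(\log n)$. Since $\log|f(i)|=\log(ai^2)+O(1/i)$ for
$i\ge1$, Stirling's formula shows that the logarithm of the product is
$2n\log n+(\log a-2)n+O(\log n)$.

Now we use the identity $\log k=\sum_{m\mid k}\Lambda(m)$. If $m$
divides $f(i)$ for exactly $N\ge1$ of our indices, it contributes
$N\Lambda(m)$ to the logarithm of the product and $\Lambda(m)$ to that
of the least common multiple. Hence
\begin{equation}\label{basic}
\log L_n(f)=2n\log n+(\log a-2)n-S(n)+O(\log n),
\end{equation}
where
$$S(n)=\sum_m\Lambda(m)\,\#\{t\in R_m:\ mt\le n\}.$$

Fix an integer $T\ge2$ and write $S(n)=S_1(n)+S_2(n)$, where $S_1(n)$
counts the points $t>T$ and $S_2(n)$ the points $t\le T$. Terms $o(n)$
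refer to $n\to\infty$ with $T$ fixed.

\subsection{Large prime powers}
Let $K=8a|D|$. Our first lemma shows that the prime powers $m\ge2Kn$ do
not contribute to $S(n)$.

\begin{lem}\label{large}
For every prime power $m$ we have $s(m)\le2K$, and $t>1/(2K)$ for all
$t\in R_m$.
\end{lem}

\begin{proof}
Let $t,t'\in Z_m$ come from the indices $i,j$, and put $U=2ai+b=2amt$
and $V=2aj+b=2amt'$. Since
$$(U-V)(U+V)=4a\bigl(f(i)-f(j)\bigr),$$
$m$ divides the product of $(m,U-V)$ and $(m,U+V)$. These two numbers
are powers of one prime, so the smaller divides the larger. It therefore
divides both $m$ and $2U$, and hence also $(2U)^2-16af(i)=4D$. Thus $m$
divides $4D(U-V)$ or $4D(U+V)$, which means that
$$K(t-t')\in\Z\qquad\text{or}\qquad K(t+t')\in\Z.$$
For fixed $t'$ this leaves at most $2K$ values of $t$ modulo $1$. If
$0<t'<t$, the integer in question is positive and less than $2Kt$.
\end{proof}

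\subsection{Small prime powers}
The sum $S_1(n)$ involves only $m\le n/T$, and the periodicity of $Z_m$
is enough to evaluate it.

\begin{lem}\label{small}
We have $S_1(n)=n\log(n/T)+(\kappa-1)n+O(n/T)+o(n)$, where
$$\kappa=-\gamma+\sum_p\frac{\chi(p)\log p}{p-1}
-\sum_{p\mid2aD}\log p\,\Bigl(\frac{1+\chi(p)}{p-1}
-\sum_{k\ge1}\frac{s(p^k)}{p^k}\Bigr).$$
\end{lem}

\begin{proof}
Every point $t>1$ of $Z_m$ lies in $R_m$, because $t-1\in Z_m$. So each
$m\le n/T$ contributes $s(m)(n/m-T)+O(1)$ points. With $x=n/T$ this
gives
$$S_1(n)=n\sum_{m\le x}\frac{\Lambda(m)s(m)}m
-T\sum_{m\le x}\Lambda(m)s(m)+O(x).$$
As $s(m)$ is bounded, the powers $m=p^k$ with $k\ge2$ form a convergent
series in the first sum and contribute $O(\sqrt x)$ to the second. By
\eqref{hensel}, the second sum is then $x+o(x)$, and the first is
\[
\sum_{p\le x}\log p\sum_{k\ge1}\frac{s(p^k)}{p^k}+o(1)
=\log x+\kappa+o(1).\qedhere
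\]
\end{proof}

\subsection{Medium primes}
The primes not dividing $a$ are partitioned into the sets
$$\cP_r=\{p:\ p\nmid a,\ pr\equiv l \pmod q\}.$$
On each of these sets the repetitions obey a rule that is independent of
$p$.

\begin{lem}\label{medium}
Let $p\in\cP_r$ and $\theta=r/q$. A point $t\in Z_p$ belongs to $R_p$ if
and only if
$$\frac\theta2<t<\theta\qquad\text{or}\qquad t>\frac{1+\theta}2.$$
\end{lem}

\begin{proof}
Let $t=(i+\beta)/p$. Since $f(j)-f(i)=\frac aq(j-i)\bigl(q(i+j)+l\bigr)$,
the prime $p$ divides $f(j)$ exactly when $j\equiv i$ or
$j\equiv k-i\pmod p$, where $k$ is the integer $(pr-l)/q$. As
$k+2\beta=p\theta$, this says that
$$Z_p=(t+\Z)\cup(\theta-t+\Z).$$
Now $t\in R_p$ if and only if $t>0$ and $Z_p$ meets $(0,t)$. The first
coset meets $(0,t)$ when $t>1$. Since $0<\theta\le1$, the second meets
it when $(\theta+h)/2<t<\theta+h$ for some integer $h\ge0$. The value
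$h=0$ gives the first range in the statement. The values $h\ge1$,
together with $t>1$, give the second.
\end{proof}

\subsection{Equidistribution of the roots}
It remains to count the points that fall in a fixed interval.

\begin{lem}\label{log}
If $I$ is a fixed interval with endpoints $0<u<v<\infty$, then
$$\sum_{p\in\cP_r}\#\{t\in Z_p\cap I:\ pt\le n\}\log p
=w_r\,n\log\frac vu+o(n).$$
\end{lem}

\begin{proof}
If $d\mid q$, then $\chi(p)=\chi(lr)$ for all $p\in\cP_r$. If
$d\nmid q$, then $\chi\psi$ is nonprincipal for every character $\psi$
modulo $q$, so $\sum_{p\le x,\,p\in\cP_r}\chi(p)\log p=o(x)$. In both
cases \eqref{hensel} gives
$\sum_{p\le x,\,p\in\cP_r}s(p)\log p=w_rx+o(x)$. We deduce that, for
every bounded interval $J$,
\begin{equation}\label{box}
\sum_{p\le x,\ p\in\cP_r}\#(Z_p\cap J)\log p=w_r|J|\,x+o(x).
\end{equation}
This is immediate if $w_r=0$, and otherwise it follows from theorem
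\ref{equi}. Indeed, modulo $1$ the points of $Z_p$ are the fractions
$\nu/p$ moved by $\beta/p$, which tends to $0$, and the weight $\log p$
may be exchanged for $\log x$ because $\sum_{p\le x}\log(x/p)=o(x)$.

Now cut $I$ into $H$ intervals whose endpoints have ratio
$\lambda=(v/u)^{1/H}$. On the piece with endpoints $y$ and $\lambda y$,
the condition $pt\le n$ holds if $p\le n/(\lambda y)$ and fails if
$p>n/y$. By \eqref{box}, the sum in the statement lies between
$$w_r\,nH(1-\lambda^{-1})+o(n)\qquad\text{and}\qquad
w_r\,nH(\lambda-1)+o(n).$$
Both $H(1-\lambda^{-1})$ and $H(\lambda-1)$ tend to $\log(v/u)$ as
$H\to\infty$.
\end{proof}

\subsection{The sum $S_2(n)$ and conclusion}
By lemma \ref{large}, only $m<2Kn$ occur in $S_2(n)$, each with at most
$2KT$ points. So the powers $p^k$ with $k\ge2$ and the primes dividing
$a$ contribute $O(T\sqrt n)$. For $p\in\cP_r$, lemma \ref{medium} says
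that we are counting the points of $Z_p$ in two intervals, whose
endpoints have ratios $2$ and $2T/(1+r/q)$. By lemma \ref{log},
$$S_2(n)=n\sum_r w_r\log\frac{4T}{1+r/q}+o(n).$$
We insert this and lemma \ref{small} in \eqref{basic}. Since
$\sum_rw_r=1$, the terms in $\log T$ cancel, and we are left with
\begin{align*}
\frac{\log L_n(f)-n\log n}n={}&\log a-1-2\log2-\kappa\\
&+\sum_rw_r\log\Bigl(1+\frac rq\Bigr)+O(1/T)+o(1).
\end{align*}
The constant on the right is $B_f$. Letting $n\to\infty$ and then
$T\to\infty$ proves theorem \ref{main}. \qed

\section{The constant $B_f$ in some examples}\label{constant}

For $f(x)=x^2+1$ we have $d=-4$, $q=1$, $s(2)=1$ and $s(2^k)=0$ for
$k\ge2$. Formula \eqref{B} becomes
$$B_f=\gamma-1-\frac{\log2}2-\sum_p\frac{(-4/p)\log p}{p-1},$$
the value found in \cite{C}.

To see the effect of the weights $w_r$, take $f_\pm(x)=9x^2\pm3x+1$.
Both polynomials have $a=9$, $D=-27$, $d=-3$ and $q=3$. They also have
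the same function $s$, because $f_-(x)=f_+(-x)$. With the weights
$1/\phi(q)$ they would therefore have the same constant. However, every
prime dividing one of their values is $\equiv1\pmod 3$, so only the
class $r\equiv l\pmod3$ occurs, and $l=\pm1$. Accordingly
$(w_1,w_2)=(1,0)$ for $f_+$ and $(w_1,w_2)=(0,1)$ for $f_-$, and theorem
\ref{main} gives
$$B_{f_-}-B_{f_+}=\log\frac53-\log\frac43=\log\frac54.$$
The discrepancy comes from one step in \cite{C}. When the split primes
in a class modulo $q$ are counted there, it is taken for granted that
$(q,D)=1$. This need not hold, and the resulting count is correct
precisely when $d\nmid q$.

\section{A remark about theorem \ref{equi}}\label{remark}

Theorem \ref{equi} is usually quoted for $\cA=\Z$. That case, for all
$f$, implies the general one, by the same reciprocity that underlies
lemma \ref{medium}.

Write $\cA=\{j:\ j\rho\equiv1\pmod Q\}$ and $e(z)=e^{2\pi iz}$. For
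$p\nmid Q$ define integers $\rho_p,y_p$ by $p\rho_p=1+Qy_p$ with
$1\le\rho_p\le Q$, so that $y_p/p=\rho_p/Q+O(1/p)$. Fix integers $h\ne0$
and $k$. For large $p$, the map $\nu\mapsto h\nu+ky_p$ is a bijection
from the roots of $f$ modulo $p$ to those of the irreducible quadratic
$$g(X)=(hQ)^2f\Bigl(\frac{QX+k}{hQ}\Bigr)\in\Z[X].$$
The case $\cA=\Z$ for $g$ therefore gives
$$\sum_{p\le x,\ p\nmid Q}e\Bigl(\frac{k\rho_p}Q\Bigr)
\sum_{\substack{0\le\nu<p\\ p\mid f(\nu)}}e\Bigl(\frac{h\nu}p\Bigr)
=o\Bigl(\frac x{\log x}\Bigr).$$
Multiplying by $e(-k\rho/Q)$ and averaging over $0\le k<Q$ selects the
primes in $\cA$. By hypothesis $\cA$ contains a prime $p_0\nmid2aDQ$
with $\chi(p_0)=1$. Every large prime $p\equiv p_0\pmod{Q|d|}$ then lies
in $\cA$ and has $s(p)=2$, so the number of fractions in theorem
\ref{equi} has order $x/\log x$. Weyl's criterion now shows that they
are uniformly distributed.

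\begin{thebibliography}{9}

\bibitem{BKS} P. Bateman, J. Kalb and A. Stenger, \emph{A limit
involving least common multiples} (Problem 10797), Amer. Math. Monthly
\textbf{109} (2002), 393--394.

\bibitem{C} J. Cilleruelo, \emph{The least common multiple of a
quadratic sequence}, Compos. Math. \textbf{147} (2011), 1129--1150. Our
comments refer to the text of arXiv:1001.3438.

\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec,
\emph{Equidistribution of roots of a quadratic congruence to prime
moduli}, Ann. of Math. (2) \textbf{141} (1995), 423--441.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative
Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{RSZ} J. Ru\'e, P. \v Sarka and A. Zumalac\'arregui, \emph{On
the error term of the logarithm of the lcm of a quadratic sequence},
J. Th\'eor. Nombres Bordeaux \textbf{25} (2013), 457--470.

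\bibitem{S} A. Sah, \emph{An improved bound on the least common multiple
of polynomial sequences}, arXiv:1911.00168.

\bibitem{T} \'A. T\'oth, \emph{Roots of quadratic congruences},
Internat. Math. Res. Notices \textbf{2000}, no.~14, 719--739.

\bibitem{V} I. Viglino, \emph{Least common multiples of polynomial
values: averaging, ray classes, and Galois statistics},
arXiv:2610.39911.

\end{thebibliography}

\end{document}
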